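\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sg}{\mathsf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
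\newcommand{\les}{\lesssim}
\allowdisplaybreaks

\begin{document}

\title{The invariant measure and the flow of the $\Phi^4_3$-model\\ as limits of arbitrary Galerkin approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Albeverio and Kusuoka proved tightness of the stationary solutions to the $\Phi^4_3$ stochastic quantization equation on the torus with a smooth Fourier cut-off. We replace this cut-off by an arbitrary finite-dimensional subspace of $H^1$, with no assumption of stability, smoothness or translation invariance. If the second order counterterm is the cube of the covariance kernel, up to a bounded finite part, then all these stationary processes form one tight family in $C(\R;B^{-1/2-\eps}_{\infty,\infty})$, and their invariant measures have uniformly Gaussian tails. When the free covariances converge, we find a necessary and sufficient condition on the finite part for convergence to the $\Phi^4_3$-measure, and equivalently for convergence in every $L^p(\Omega)$ to the stationary flow. The usual scalar counterterm satisfies the condition for sharp cut-offs on balls and on all symmetric convex sets, but violates it for some increasing sequences of sets of Fourier modes.
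\end{abstract}

{\bf AMS Classification Numbers:} 60H17, 81T08, 81S20, 60H35, 65M60

\section{Introduction}\label{sec:intro}

This paper shows that the $\Phi^4_3$-measure on the torus and its stationary stochastic quantization flow are the limits of every consistent Galerkin approximation, once the second order counterterm is chosen correctly. We first recall where the question comes from.

Let $\Lambda=(\R/2\pi\Z)^3$ and $\lambda,m_0>0$. The $\Phi^4_3$-measure has the heuristic density
\[
\exp\Big(-\int_\Lambda\Big[\frac12|\nabla\phi|^2+\frac{m_0^2}2\phi^2+\frac\lambda4\phi^4\Big]dx\Big).
\]
Its construction goes back to Glimm and Jaffe \cite{GJ} and Feldman \cite{Fel}. One regularizes the field and adds two divergent mass terms, of first and second order in $\lambda$. Following Parisi and Wu \cite{PW}, one can also study the Langevin equation of this measure. Hairer \cite{Ha} solved that equation locally in time, and Catellier and Chouk \cite{CC} did so with the paracontrolled calculus of \cite{GIP}. The solutions are global \cite{MW}, have a unique invariant measure $\mu_\infty$ \cite{HM,HSc}, and synchronize to one stationary solution $X^\infty$ \cite{GT}.

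Albeverio and Kusuoka \cite{AK} took a direct route. They start from Gibbs measures with a smooth Fourier cut-off in the interaction, and consider the associated stationary diffusions. Their main theorem states that these processes are tight in $C([0,\infty);B^{-1/2-\eps}_{4/3,\infty})$, and that the marginal of each limit point is invariant and has a second moment in $B^{-1/2-\eps}_{2,\infty}$. Kusuoka \cite{Ku} raised the index $4/3$ to $12/5$, and \cite{AK2} treats $\R^3$. A related construction from lattices is given in \cite{GH}. Convergence of the whole sequence is known for particular regularizations, notably for regular lattices \cite{HMa,ZZ,HSt} and smooth Fourier cut-offs \cite{BG,CGW}.

These proofs use the special form of the regularization, through uniform $L^p$-bounds, Schauder estimates or commutator estimates. Such tools already fail for the spectral projections of the Laplacian, which are not uniformly bounded on $L^p$ for any $p\ne2$ \cite{Fef}. A general Galerkin space has no translation invariance, no maximum principle, and no regularity beyond $H^1$. To our knowledge even tightness was not known in that generality.

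We work in the following setting. Functions are real-valued, $A_\infty=m_0^2-\triangle$, $G_\infty=A_\infty^{-1}$ and $\|f\|_{H^s}=\|A_\infty^{s/2}f\|_{L^2}$. We denote by $\cC^s$ the closure of the smooth functions in $B^s_{\infty,\infty}$.

\begin{defi}\label{def:scheme}
A scheme consists of a finite-dimensional subspace $V\subset H^1$ and two commuting operators $A,P$ on $V$, symmetric for the $L^2$ inner product, such that
\[
\la Af,f\ra\ge\|f\|_{H^1}^2\quad(f\in V),\qquad 0\le P\le1 .
\]
The Galerkin scheme of $V$ is the one with $\la Af,f\ra=\|f\|^2_{H^1}$ and $P=1$.
\end{defi}

Let $\Pi$ be the $L^2$-orthogonal projection onto $V$, which is defined on $H^{-1}$. Operators on $V$ are extended by composition with $\Pi$. The free covariance of the scheme is $G=P^2A^{-1}\Pi$, and we let
\begin{equation}\label{eq:Sigma}
\Sigma\ \text{ be the operator with kernel }\ 6\lambda^2G(x,x')^3 .
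\end{equation}
A \emph{finite part} is a bounded symmetric operator $\Gamma:H^{1/8}\to H^{-1/8}$, and $\|\Gamma\|_*$ is its norm. Given a scheme and a finite part, put
\[
U(\psi)=\int_\Lambda\Big[\frac\lambda4\psi(x)^4-\frac{3\lambda}2G(x,x)\psi(x)^2\Big]dx+\frac12\la(\Sigma+\Gamma)\psi,\psi\ra .
\]
We study the probability measure on $V$ and the equation
\begin{gather}
\mu(d\phi)\propto\exp\Big(-\frac12\la A\phi,\phi\ra-U(P\phi)\Big)d\phi,\label{eq:mu}\\
dX=-AX\,dt-P\big[\lambda(PX)^3-3\lambda G(x,x)PX+(\Sigma+\Gamma)PX\big]dt+\sqrt2\,\Pi\,dW,\label{eq:SDE}
\end{gather}
where $dW$ is a white noise on $\R\times\Lambda$. The finite part which belongs to the usual model is
\begin{equation}\label{eq:Gammainf}
\la\Gamma_\infty f,g\ra=3\lambda^2\iint G_\infty(x,x')^3(f(x)-f(x'))(g(x)-g(x'))\,dx\,dx' .
\end{equation}
Weak convergence of operators means convergence of their matrix elements between smooth functions. Our results, valid for all $\lambda,m_0>0$, are as follows.

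\begin{enumerate}
\item The stationary solutions of \eqref{eq:SDE}, for \emph{all} schemes and all $\Gamma$ in a bounded set, form a tight family in $C(\R;\cC^{-1/2-\eps})$, and $\int\exp(c\|\phi\|^2_{\cC^{-1/2-\eps}})d\mu\le2$ with one constant $c>0$ (Theorem \ref{thm:tight}).
\item Suppose that $G_N\to G_\infty$ weakly and that $\Gamma_N$ is bounded. Then $\mu_N\to\mu_\infty$ if and only if $\Gamma_N\to\Gamma_\infty$ weakly. In that case $X^N\to X^\infty$ in $L^p(\Omega;C([-T,T];\cC^{-1/2-\eps}))$ for all finite $p,T$ (Theorem \ref{thm:main}). In particular, with $\Gamma_N=\Gamma_\infty$, the Galerkin schemes of any spaces $V_N$ with $\operatorname{dist}_{H^1}(f,V_N)\to0$ for all $f\in H^1$ converge.
\item The scalar counterterm of \cite{AK} gives convergence for a large class of Fourier cut-offs, including that of \cite{AK}, balls and all symmetric convex sets. There are increasing sets of Fourier modes, exhausting $\Z^3$, for which this counterterm and all its bounded modifications give wrong limits (Corollary \ref{cor:main}).
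\end{enumerate}

We take the stationary energy estimate from \cite{AK,GH}, and the splitting of the unknown from paracontrolled calculus \cite{GIP,CC,MW}. Random operators are used in place of commutator estimates in \cite{ZZ,GKO}, and the Gaussian Poincar\'e inequality is used in place of Feynman diagrams in \cite{LOTT}. Tail bounds are obtained by tilting the measure in \cite{HSt}, where quartic exponential tails are proved for linear functionals under $\mu_\infty$. What is added here is a calculus in the Hilbert scale of $A$ itself, which needs only the inequality in Definition \ref{def:scheme}. Its main point is that a spectral block of $A$ has polynomially bounded dimension. The very high Fourier frequencies that the block may contain are therefore negligible.

The paper is organized as follows. Section \ref{sec:func} contains deterministic estimates on spectral blocks. Section \ref{sec:OU} bounds the polynomials of the Ornstein--Uhlenbeck process uniformly over all schemes. Section \ref{sec:tight} proves the uniform estimates and tightness, without using any earlier result on the $\Phi^4_3$-model. Section \ref{sec:limit} identifies the limits; the known facts needed there are collected in Theorem \ref{thm:known}. The Appendix compares \eqref{eq:Sigma} with scalar and local counterterms.

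\section{Spectral blocks and estimates of functions}\label{sec:func}

We write $\|\cdot\|$ for the norm of $L^2$ and the operator norm on $L^2$, and $\la k\ra=1+|k|$. The Littlewood--Paley blocks are $\Delta_j$, $j\ge-1$, and $S_j=\sum_{i<j}\Delta_i$; see \cite{BCD} for Besov spaces. Constants in $\les$ depend only on $\lambda$, $m_0$, an upper bound for $\|\Gamma\|_*$ and the exponents involved. They never depend on the scheme.

Fix a scheme and an $L^2$-orthonormal basis $(e_n)$ of common eigenfunctions of $A$ and $P$, with $Ae_n=a_ne_n$. For $j\ge0$ let $Q_{\le j}$ be the spectral projection of $A$ for the interval $[0,m_0^2+4^j+\frac12]$. Put $Q_{\le-1}=0$, $Q_j=Q_{\le j}-Q_{\le j-1}$ and $I_j=\{n:Q_je_n=e_n\}$. Then $a_n\asymp4^j$ on $I_j$, and the min--max principle gives
\begin{equation}\label{eq:weyl}
\#I_j\les8^j,\qquad\sum_ne^{-\tau a_n}\les\tau^{-3/2}.
\end{equation}
Let $\|f\|_s=\|A^{s/2}\Pi f\|$, and let $\|\cdot\|_{s\to s'}$ be the corresponding operator norms. The operator $P$ commutes with $Q_j$ and contracts each $\|\cdot\|_s$. Interpolation, duality and the Sobolev inequality give, for $0\le s\le1$ and $2\le q\le6$,
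\begin{equation}\label{eq:interp}
\|f\|_{H^s}\le\|f\|_s\ \ (f\in V),\qquad\|g\|_{-s}\le\|g\|_{H^{-s}},\qquad\|Q_jf\|_{L^q}\les2^{3j(1/2-1/q)}\|Q_jf\| .
\end{equation}

\begin{lem}\label{lem:bessel}
Let $(b_n)$ be a finite family such that $\|\sum c_nb_n\|_{H^1}^2\le\sum c_n^2$ for all real $c_n$, and let $\nu=\sum\|b_n\|^2_{H^1}$. Then:
\begin{enumerate}
\item $\sum_n\la b_n,g\ra^2\le\|g\|^2_{H^{-1}}$ and $\sum_{n,n'}\la b_nb_{n'},g\ra^2\les\|g\|^2_{H^{-1/2}}$.
\item $\sum_n\|fb_n\|^2_{H^{-1/2}}\les(\log L)\|f\|^2+\nu L^{-1}\|f\|^2_{H^1}$ for every $L\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
The first inequality is dual to the hypothesis. The double sum is at most the squared Hilbert--Schmidt norm of multiplication by $g$ from $H^1$ to $H^{-1}$, which is
\[
\les\sum_{k,l}|\hat g(k+l)|^2\la k\ra^{-2}\la l\ra^{-2}\les\|g\|^2_{H^{-1/2}} .
\]
In (ii), by (i), the frequencies $|l|\le L$ of the functions $fb_n$ contribute at most a constant times
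\[
\sum_{|l|\le L}\la l\ra^{-1}\|fe^{il\cdot x}\|^2_{H^{-1}}\les\sum_k|\hat f(k)|^2\sum_{|l|\le L}\big(\la l\ra^{-3}+\la k+l\ra^{-3}\big)\les(\log L)\|f\|^2 .
\]
The other frequencies contribute $\les L^{-1}\sum_n\|f\|^2_{L^4}\|b_n\|^2_{L^4}$.
\end{proof}

The hypothesis holds for $b_n=\omega_na_n^{-1/2}e_n$ whenever $|\omega_n|\le1$. The first part of the next lemma is a non-endpoint form of an inequality of Lieb \cite{Li}.

\begin{lem}\label{lem:density}
Let $\varrho_j=(\sum_{n\in I_j}e_n^2)^{1/2}$. Then:
\begin{enumerate}
\item $\|\varrho_j\|_{L^q}\les2^{3j/2}$ for $2\le q<6$.
\item $\sum_{n\in I_j}\|ge_n\|^2_{H^{-1}}\les2^{5j/3}\|g\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s_m=(\sum_{n\in I_j}|\Delta_me_n|^2)^{1/2}$. Lemma \ref{lem:bessel}(i), applied to the kernel of $\Delta_m$, gives $\|s_m\|_{L^\infty}\les2^{j+m/2}$. Also $\|s_m\|\les2^{5j/2-m}$ by \eqref{eq:weyl} and \eqref{eq:interp}. Hence $\|s_m\|_{L^q}\les2^{j+m/2}\min\{1,8^{(j-m)/q}\}$, and summing over $m$ proves (i).

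In (ii), Bessel's inequality in $L^2$ bounds the contribution of the frequencies $|l|\le L$ by $\sum_{|l|\le L}\la l\ra^{-2}\|g\|^2\les L\|g\|^2$. By the embedding $L^{10/7}\subset H^{-3/5}$ for $\ell^2$-valued functions, the rest is
\[
\les L^{-4/5}\|g\varrho_j\|^2_{L^{10/7}}\le L^{-4/5}\|g\|^2\|\varrho_j\|^2_{L^5}\les L^{-4/5}8^j\|g\|^2 .
\]
Take $L=2^{5j/3}$.
\end{proof}

\begin{lem}\label{lem:prod}
Let $\frac12<\theta<s<1$ and $\|z\|_{\cC^{-\theta}}\le1$. Then:
\begin{enumerate}
\item $|\la z,F\ra|\les\|F\|_{L^1}^{1-\theta}\|F\|^\theta_{W^{1,1}}$.
\item $|\la z,f_1f_2f_3\ra|\les2^{\theta j_1+j_2/2+j_3}$ if $f_r\in Q_{j_r}V$, $\|f_r\|\le1$ and $j_1\ge j_2\ge j_3$.
\item $|\la z,f_1f_2f_3\ra|\les\sum_r\|f_r\|_{H^s}\prod_{r'\ne r}\|f_{r'}\|_{L^4}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|\la z,F\ra|\les\sum_m2^{\theta m}\|\Delta_mF\|_{L^1}$. This gives (i), since $\|\Delta_mF\|_{L^1}\les\min\{\|F\|_{L^1},2^{-m}\|F\|_{W^{1,1}}\}$. Now let $F=f_1f_2f_3$. In (ii), H\"older's inequality with exponents $2,3,6$ and \eqref{eq:interp} give $\|F\|_{L^1}\les2^{j_2/2+j_3}$ and $\|F\|_{W^{1,1}}\les2^{j_1+j_2/2+j_3}$. For the second bound, put the differentiated factor in $L^2$ and the remaining factor of higher index $j_r$ in $L^3$. In (iii), H\"older's inequality bounds $\|F\|_{L^1}$ and $|h|^{-s}\|F(\cdot+h)-F\|_{L^1}$ by the right-hand side. So $F$ is bounded in $B^s_{1,\infty}$.
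\end{proof}

\section{The Ornstein--Uhlenbeck process and its polynomials}\label{sec:OU}

Let $\cL=\partial_t+A$, $(\cI F)_t=\int_{-\infty}^te^{-(t-s)A}\Pi F_s\,ds$, and
\[
Z_t=\sqrt2\int_{-\infty}^te^{-(t-s)A}P'\Pi\,dW_s,\qquad z=PZ .
\]
For a scheme, $P'=1$. To identify the limit later, we also allow in this section the \emph{mollified noise setting}. There $V=H^1$, $A=A_\infty$, $P=1$, and $P'$ is the Fourier multiplier $\rho(k/N)$, for a fixed radial $\rho\in C_c^\infty(\R^3;[0,1])$ with $\rho(0)=1$. Section \ref{sec:func} applies to it without change. In both settings
\[
G^{(\tau)}(x,x'):=E[z_\tau(x)z_0(x')]=\sum_nb_n(x)b_n(x'),\qquad b_n=e^{-\tau a_n/2}a_n^{-1/2}PP'e_n\qquad(\tau\ge0),
\]
and Lemma \ref{lem:bessel} applies to this family, with $\nu\les\tau^{-3/2}$.

Let $\cZ^{(2)},\cZ^{(3)}$ be the Wick powers of $z$. All the processes below are stationary, and we usually omit the time. Define functions and operators on $V$ by
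\begin{gather*}
Y=-\lambda P\cI\cZ^{(3)},\qquad y=PY,\qquad Mf=3\lambda\Pi(\cZ^{(2)}f),\qquad Jf=6\lambda\Pi(zyf),\\
M^>=\sum_{i<j}Q_jMQ_i,\qquad M^\le=M-M^>,\qquad K=-P\cI M^>,\qquad Y'=-P\cI(M^>y).
\end{gather*}
We also need the pieces
\[
J^{(k)}f=6\lambda\Pi(z(Q_ky)f),\qquad\Theta^{(k)}=MP^2Q_k(\cI M),\qquad\Sigma^{(k)}=E[\Theta^{(k)}].
\]
As a bilinear form on $V$, $\Sigma^{(k)}$ has the kernel
\begin{equation}\label{eq:Sigmak}
18\lambda^2\int_0^\infty G^{(\tau)}(x,x')^2\,(P^2e^{-\tau A}Q_k)(x,x')\,d\tau .
\end{equation}
For a scheme $P^2e^{-\tau A}\Pi=-\partial_\tau G^{(\tau)}$, so $\sum_k\Sigma^{(k)}=\Sigma$ as forms on $V$. This explains \eqref{eq:Sigma}. In the mollified noise setting we define $\Sigma$ by this sum. Finally, with $\Sigma$ and $\Gamma$ followed by $\Pi$, put
\begin{equation}\label{eq:RXi}
R=M^\le PK+\Sigma+\Gamma+J,\qquad\Xi=M^\le(y+PY')+(\Sigma+\Gamma)(z+y)+\tfrac12Jy .
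\end{equation}

Let $\xi\ge0$ be a random variable depending on dyadic indices, the largest of which is $m$. We write
\[
\xi\prec r\qquad\text{if}\qquad\|\xi\|_{L^p(\Omega)}\les2^{\eps m}r\quad\text{for all }p<\infty\text{ and }\eps>0 .
\]
Such bounds can be multiplied. By Minkowski's inequality and stationarity, $\|Q_jF\|\prec r$ implies $\|Q_j\cI F\|\prec4^{-j}r$. If $r$ does not depend on $k$ and $m$ is the largest index other than $k$, then for fixed $C,\delta>0$
\begin{equation}\label{eq:sum}
\xi_k\prec r\quad\text{and}\quad\xi_k\prec2^{Cm-\delta k}r\qquad\text{imply}\qquad\sum_k\xi_k\prec r .
\end{equation}
Indeed, use the first bound for $k\le4Cm/\delta$ and the second for larger $k$. The series converges uniformly in the scheme. For Hilbert space valued polynomials of the noise of bounded degree, it suffices by hypercontractivity to bound second moments \cite{NP}.

\begin{lem}\label{lem:basic}
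For $\eps>0$, the moments of $\|Z\|_{\cC^{-1/2-\eps}}$, $\|z\|_{\cC^{-1/2-\eps}}$ and $\|\cZ^{(2)}\|_{\cC^{-1-\eps}}$ are $\les1$. For $2\le q<6$,
\begin{equation}\label{eq:basic}
\|Q_jMQ_i\|\prec2^{i\vee j},\qquad\|Q_jY\|_{L^q}+\|Q_jy\|_{L^q}\prec2^{-j/2},\qquad\|Q_jK\|+\|Q_jY'\|\prec2^{-j}.
\end{equation}
Moreover $E[\|Y_t-Y_s\|^p]\les|t-s|^{p/5}$ for all finite $p\ge1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:bessel}(i), the variances of $\Delta_jZ(x)$ and $\Delta_jz(x)$ are $\les2^j$, and that of $\Delta_j\cZ^{(2)}(x)$ is $\les4^j$. Hypercontractivity and the Besov embedding give the first assertion.

Let $f\in Q_jV$ and $g\in Q_iV$ have norm one, and let $m=9(i\vee j)$. Then
\[
|\la S_m\cZ^{(2)},fg\ra|\les2^{\eps m}\|\cZ^{(2)}\|_{\cC^{-1-\eps}}\|fg\|_{W^{1,1}}\les2^{\eps m}2^{i\vee j}\|\cZ^{(2)}\|_{\cC^{-1-\eps}} .
\]
The variance of $\la(1-S_m)\cZ^{(2)},fg\ra$ is $\les2^{-m}\|fg\|^2\les2^{3(i+j)/2-m}$. There are $\les8^{i+j}$ matrix elements, so this part has Hilbert--Schmidt norm $\prec1$. This proves the bound on $M$.

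For $f\in Q_jV$, Lemma \ref{lem:bessel} with $L=2+4^j\tau^{-3/2}$ gives
\begin{equation}\label{eq:cubic}
E\big[\la\cZ^{(3)}_\tau,f\ra\la\cZ^{(3)}_0,f\ra\big]=6\sum_{n_1,n_2,n_3}\la b_{n_1}b_{n_2},fb_{n_3}\ra^2\les\log(2+4^j\tau^{-3/2})\|f\|^2 .
\end{equation}
This is a nonnegative quadratic form, so the corresponding bilinear bound holds too. Integration in time gives $|\la Y,f\ra|\prec4^{-j}\|f\|$ for deterministic $f\in Q_jV$, and the same for $y$. Taking $f=\sum_{n\in I_j}e_n(x)e_n$, we get $|Q_jY(x)|+|Q_jy(x)|\prec4^{-j}\varrho_j(x)$. The second bound in \eqref{eq:basic} follows from Lemma \ref{lem:density}(i) and Minkowski's inequality. The third follows from the first two.

Finally, $Y_h-Y_0=(e^{-hA}-1)Y_0-\lambda P\int_0^he^{-(h-s)A}\cZ^{(3)}_sds$. For $h\le4^{-j}$ the bounds just proved give $\|Q_j(Y_h-Y_0)\|\prec2^{-j/2}(4^jh)^{1/5}$. For $h>4^{-j}$ this follows from \eqref{eq:basic}. Now sum over $j$.
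\end{proof}

Let $D_h$ be the derivative along the shift $dW\mapsto dW+h\,dt$, where $\|h\|_{L^2(\R\times\Lambda)}\le1$. The Gaussian Poincar\'e inequality \cite{NP} states that
\begin{equation}\label{eq:poincare}
E\big[\|F-E[F]\|^2\big]\le E\big[\|h\mapsto D_hF\|^2_{\rm HS}\big]
\end{equation}
for a Hilbert space valued polynomial $F$. The function $\eta=D_hz=\sqrt2PP'\cI h$ satisfies
\begin{equation}\label{eq:eta}
\|\eta_t\|_1\le1,\qquad\int_\R\big(\|\eta_t\|_2^2+\|\partial_t\eta_t\|^2\big)dt\le2,
\end{equation}
as one checks mode by mode. In $\prec$-bounds involving $h$, the supremum over $h$ is taken inside the expectation.

\begin{lem}\label{lem:deriv}
We have $\|Q_j(D_hM)Q_k\|\prec2^{j+k/2}$, $\|Q_kD_hy\|\prec2^{-k}$, and
\begin{equation}\label{eq:Dy}
Q_kD_hy=-P^2Q_k(\cI M)Q_{\le k}\eta+r_k,\qquad\|r_k\|\prec4^{-k}.
\end{equation}
\end{lem}

\begin{proof}
Since $(D_hM)f=6\lambda\Pi(z\eta f)$, Lemma \ref{lem:prod}(ii) gives the first bound in the form $\sum_l2^{j+(k+l)/2}2^{-l}$, where the $l$-th term comes from $Q_l\eta$. Next, $D_hy=-P^2\cI(M\eta)$, so
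\[
r_k=-P^2\int_{-\infty}^te^{-(t-s)A}Q_kM_s\Big[Q_{\le k}(\eta_s-\eta_t)+\sum_{i>k}Q_i\eta_s\Big]ds .
\]
By \eqref{eq:eta}, $\|\eta_s-\eta_t\|\les|t-s|^{1/2}$ and $\int\|Q_i\eta_s\|^2ds\les16^{-i}$. The first part is therefore $\prec2^k8^{-k}$. By the Cauchy--Schwarz inequality in $s$, the $i$-th term of the second part is $\prec2^{-k}2^i4^{-i}$. This proves \eqref{eq:Dy}, which implies the bound on $Q_kD_hy$.
\end{proof}

\begin{lem}\label{lem:op}
For all $i,j,k$,
\begin{equation}\label{eq:J}
\|Q_j\Sigma^{(k)}Q_i\|\prec1,\qquad\|Q_jJ^{(k)}Q_i\|\prec\min\big\{2^{3(i+j)/4},\,2^{7(i+j)/8-k/28}\big\}.
\end{equation}
For $i,j\le k$,
\begin{equation}\label{eq:Theta}
\|Q_j(\Theta^{(k)}-\Sigma^{(k)})Q_i\|\prec\min\big\{1,\,2^{7(i+j)/8-k/28}\big\}.
\end{equation}
\end{lem}

\begin{proof}
Let $f\in Q_jV$ and $g\in Q_iV$ have norm one. By \eqref{eq:Sigmak} the form $\Sigma^{(k)}$ is symmetric and nonnegative. By Lemma \ref{lem:bessel},
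\[
\la\Sigma^{(k)}f,f\ra\les\sum_{n\in I_k}a_n^{-1}\|fe_n\|^2_{H^{-1/2}}\les1+j+k .
\]
This proves the bound on $\Sigma^{(k)}$. The first entry of the minimum in \eqref{eq:Theta} then follows from \eqref{eq:basic}. The first entry in \eqref{eq:J} follows from Lemma \ref{lem:prod}(ii), which gives $2^{(i+j+k+\min\{i,j,k\})/2}2^{-k/2}\le2^{3(i+j)/4}$.

Both $\Theta^{(k)}-\Sigma^{(k)}$ and $J^{(k)}$ have mean zero, the latter because $z$ and $y$ lie in different Wiener chaoses. By Lemmas \ref{lem:prod}(ii), \ref{lem:basic} and \ref{lem:deriv},
\begin{align*}
|D_h\la f,\Theta^{(k)}g\ra|&\prec2^{j+k/2}2^{-k}+2^k4^{-k}2^{i+k/2}\les2^{i+j-k/2}\qquad(i,j\le k),\\
|D_h\la f,J^{(k)}g\ra|&\les\|Q_ky\|\,\|\eta\|_{L^6}\|f\|_{L^6}\|g\|_{L^6}+|\la z,(Q_kD_hy)fg\ra|\prec2^{i+j-k/2}.
\end{align*}
Apply \eqref{eq:poincare} to each of the $\les8^{i+j}$ matrix elements. Both blocks have Hilbert--Schmidt norm $\prec2^{5(i+j)/2-k/2}$. The geometric mean of this bound and $2^{3(i+j)/4}$, with weights $1/14$ and $13/14$, is the second entry.
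\end{proof}

\begin{lem}\label{lem:RXi}
We have $\|Q_jRQ_i\|\prec2^{3(i+j)/4}$ and $\|Q_j\Xi\|\prec2^{5j/6}$.
\end{lem}

\begin{proof}
Let $R_0=M^\le PK+\Sigma$ and $k_0=\max\{j,i+1\}$. Then
\[
Q_jR_0Q_i=\sum_{k<k_0}Q_j\Sigma^{(k)}Q_i-\sum_{k\ge k_0}Q_j(\Theta^{(k)}-\Sigma^{(k)})Q_i .
\]
Lemma \ref{lem:op} and \eqref{eq:sum} give $\|Q_jR_0Q_i\|\prec1$ and $\|Q_jJQ_i\|\prec2^{3(i+j)/4}$. Since $\|Q_j\Gamma Q_i\|\les2^{(i+j)/8}$, the bound on $R$ follows.

For any operator $B$ on $V$, the rank of $Q_jBQ_i$ is $\les8^{i\wedge j}$. Hence
\begin{equation}\label{eq:HS}
\|h\mapsto Q_jB\eta\|_{\rm HS}\les\sum_i2^{3(i\wedge j)/2-i}\|Q_jBQ_i\| .
\end{equation}
For deterministic $B$ the left-hand side equals $E[\|Q_jBz\|^2]^{1/2}$. In particular $\|Q_j\Gamma z\|\prec2^{3j/4}$ and $\|Q_j\Sigma^{(k)}z\|\prec2^{j/2}$. Now write
\[
\Xi=R_0y+\Gamma(z+y)+M^\le P(Y'-Ky)+\tfrac12Jy+(M^\le y+\Sigma z).
\]
The first two terms satisfy the required bound by what precedes. For the third,
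\[
Y'_t-K_ty_t=-P\int_{-\infty}^te^{-(t-s)A}M_s^>(y_s-y_t)\,ds .
\]
So $\|Q_i(Y'-Ky)\|\prec2^{-7i/5}$ by Lemma \ref{lem:basic}, and the blocks of the third term are $\prec1$.

Next, $Jy=\sum_{k,l}J^{(k)}Q_ly$, and by symmetry it suffices to treat $l\le k$. For $f\in Q_jV$ of norm one let $F=(Q_ky)(Q_ly)f$. H\"older's inequality with exponents $2,4,4$ gives, uniformly in $f$,
\[
\|F\|_{L^1}\prec2^{-(k+l)/2},\qquad\|F\|_{W^{1,1}}\prec2^{j+(k-l)/2}.
\]
Thus $\|Q_jJ^{(k)}Q_ly\|\prec2^{(j-l)/2}$ by Lemma \ref{lem:prod}(i). Sum over $k$ by \eqref{eq:sum} and \eqref{eq:J}, and then over $l$. This gives $\|Q_jJy\|\prec2^{j/2}$.

It remains to treat
\[
Q_j(M^\le y+\Sigma z)=\sum_{k<j}Q_j\Sigma^{(k)}z+\sum_{k\ge j}Q_j\Xi^{(k)},\qquad\Xi^{(k)}=MQ_ky+\Sigma^{(k)}z .
\]
The first sum is $\prec2^{j/2}$. For $j\le k<5j/3$, \eqref{eq:basic} gives $\|Q_j\Xi^{(k)}\|\prec2^{k/2}\le2^{5j/6}$. By \eqref{eq:sum} it suffices to prove
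\begin{equation}\label{eq:Xik}
\|Q_j\Xi^{(k)}\|\prec\min\big\{2^{5j/6},\,2^{3j-k/28}\big\}\qquad(k\ge5j/3).
\end{equation}
The polynomial $\Xi^{(k)}$ is odd in the noise, so it has mean zero. By \eqref{eq:Dy},
\[
D_h\Xi^{(k)}=J^{(k)}\eta-(\Theta^{(k)}-\Sigma^{(k)})Q_{\le k}\eta+\Sigma^{(k)}(1-Q_{\le k})\eta+Mr_k .
\]
We apply $Q_j$ and bound the Hilbert--Schmidt norms in $h$. By \eqref{eq:HS}, \eqref{eq:J}, \eqref{eq:Dy} and \eqref{eq:weyl}, the last two terms are $\prec2^{3j/2-k}$. By \eqref{eq:HS} and Lemma \ref{lem:op}, the first two are $\prec2^{3j-k/28}$, and the second is also $\prec2^{j/2}$. Since $\|\eta\|_{H^1}\le1$, \eqref{eq:Xik} will follow from \eqref{eq:poincare} and
\begin{equation}\label{eq:last}
\Big(\sum_{n\in I_j}\|z(Q_ky)e_n\|^2_{H^{-1}}\Big)^{1/2}\prec2^{5j/6}.
\end{equation}
Write $z=S_kz+\nabla\cdot\zeta$ with $\zeta=\nabla\triangle^{-1}(z-S_kz)$. Then $\|S_kz\|_{L^\infty}\prec2^{k/2}$, $\|\zeta\|_{L^\infty}\prec2^{-k/2}$, and
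\[
z(Q_ky)e_n=ge_n+\nabla\cdot\big(\zeta(Q_ky)e_n\big)-(Q_ky)\,\zeta\cdot\nabla e_n,\qquad g=(S_kz)Q_ky-\zeta\cdot\nabla Q_ky .
\]
Here $\|g\|\prec1$, so Lemma \ref{lem:density}(ii) handles the terms $ge_n$. The other two terms have $H^{-1}$-norm $\les\|\zeta\|_{L^\infty}\|Q_ky\|_{L^3}\|e_n\|_{H^1}\prec2^{j-k}$. They contribute $2^{5j/2-k}\le2^{5j/6}$. This proves \eqref{eq:last}.
\end{proof}

Summing over the blocks gives the bounds used in the sequel.

\begin{prop}\label{prop:Z}
For $\eps>0$ and $q<6$, every moment of each of the following is $\les1$:
\begin{gather*}
\|Z\|_{\cC^{-1/2-\eps}},\quad\|z\|_{\cC^{-1/2-\eps}},\quad\|Y\|_{L^q},\quad\|y\|_{L^q},\quad\|Y'\|_{1-\eps},\quad\|\Xi\|_{-7/8},\\
\|M^>\|_{0\to-1-\eps},\quad\|M^\le\|_{1+\eps\to0},\quad\|K\|_{0\to1-\eps},\quad\|K\|_{-3/2\to-7/8},\quad\|R\|_{7/8\to-7/8}.
\end{gather*}
\end{prop}

\begin{prop}\label{prop:conv}
Consider either schemes with $G_N\to G_\infty$ weakly, or the mollified noise setting with $N\to\infty$. Let $\Gamma_N$ be bounded and converge weakly to $\Gamma$. Then $Q_j^N$ and $P_NQ_j^N$ converge to the spectral block $Q_j^\infty$ of $A_\infty$, in the norm of operators from $H^{-1}$ to $H^1$. Moreover, at each time and in every $L^p(\Omega)$:
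\begin{enumerate}
\item $Z^N$ and $z^N$ have a common limit in $\cC^{-1/2-\eps}$, and $Y^N$ and $y^N$ have a common limit in $L^q$, $q<6$;
\item the blocks of $Z,Y,Y',\Xi$ converge in $H^1$, and those of $M,K,R$ converge as operators from $H^{-1}$ to $H^1$.
\end{enumerate}
The limits depend only on $W$ and $\Gamma$, and satisfy the bounds above with $\|\cdot\|_s=\|\cdot\|_{H^s}$. In the mollified noise setting the convergence holds in the norms of Proposition \ref{prop:Z}.
\end{prop}

\begin{proof}
For schemes let $\tilde G_N=A_N^{-1}\Pi_N$. Then $G_N\le\tilde G_N\le G_\infty$ by \eqref{eq:interp}. The nonnegative contractions $A_\infty^{1/2}G_NA_\infty^{1/2}$ converge to the identity weakly, hence strongly, and the same holds for $\tilde G_N$. Since $G_\infty^{1/2}$ is compact, $G_N$ and $\tilde G_N$ converge to $G_\infty$ in norm from $L^2$ to $H^1$, and by duality from $H^{-1}$ to $L^2$. The numbers $m_0^2+4^j+\frac12$ are not eigenvalues of $A_\infty$. So $\varphi(A_N)Q^N_j\to\varphi(A_\infty)Q^\infty_j$ in norm on $L^2$ for continuous $\varphi$. Multiplying by $\tilde G_N$ on both sides gives this convergence from $H^{-1}$ to $H^1$. Finally $(1-P_N^2)Q_j^N=(\tilde G_N-G_N)A_NQ_j^N\to0$, and $0\le1-P_N\le1-P_N^2$. This proves the first assertion.

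In both settings, for fixed $m$, the variables $Q_{\le m}Z$ and $Q_{\le m}z$ now converge in $L^p(\Omega;H^1)$ to the same limit. Their second and third Wick powers converge in $L^p(\Omega;L^2)$. We claim that replacing $z$ by $Q_{\le m}z$ causes errors which vanish as $m\to\infty$, uniformly in $N$. For $\la Z,g\ra$ and $\la z,g\ra$ the variance of the error is $\les4^{-m}\|g\|^2$. For $\la\cZ^{(2)},g\ra$ it is
\[
\les\sum_{l>m}\sum_{n\in I_l}a_n^{-1}\|ge_n\|^2_{H^{-1}}\les2^{-m/3}\|g\|^2
\]
by Lemmas \ref{lem:bessel}(i) and \ref{lem:density}(ii). For $\cZ^{(3)}$, the covariance of the error at time lag $\tau>0$ is a nonnegative form dominated by \eqref{eq:cubic}. Because $H^1\subset L^6$, it is also $\les\tau^{-3}\sum_{a_n>4^m}e^{-\tau a_n}\|f\|^2$, which tends to zero uniformly in $N$. Dominated convergence in the time variables proves the claim for $Q_jY$.

Thus $Q_jMQ_i$, $Q_jY$ and the Fourier coefficients of $Z$ and $z$ converge. With Lemma \ref{lem:basic} this gives (i). The remaining blocks were expressed above through these objects and the blocks of $\Gamma_N$, by products, time integrals, expectations and series which converge uniformly in $N$. The formulas are the same in both settings, so (ii) follows, with limits independent of the sequence. The last assertions follow from Fatou's lemma and dominated convergence in the sums over blocks.
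\end{proof}

\section{Uniform estimates for the invariant measures and flows}\label{sec:tight}

Fix a scheme and a finite part. We first allow a tilt of the measure. Let $\alpha\in(0,1/8]$, and let $F$ be a smooth function on $V$ whose $L^2$-gradient satisfies $\|\nabla F\|_{-1+\alpha}\le\beta$. Add the drift $b=\nabla F(X)$ to \eqref{eq:SDE}.

This is a finite-dimensional gradient diffusion. The inner product of its drift with $X$ is at most $C-c\|X\|^2$, with constants depending on the scheme. So it has unique global solutions and preserves the probability measure $\mu^F\propto e^F\mu$, which has all moments. A \emph{stationary solution} is a solution on $\R$ with marginals $\mu^F$, such that the past of $(X,dW)$ at any time is independent of the future noise. It exists by Kolmogorov's extension theorem. By pathwise uniqueness the law of $(X,dW)$ is unique and invariant under time shifts. Stationary solutions for countably many schemes can be realized with the same $W$, for instance conditionally independently.

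Let $X$ be a stationary solution, and define $v$, $\bar v$, $u$, $w$ by
\begin{equation}\label{eq:ansatz}
X=Z+Y+v,\qquad\bar v=Pv,\qquad u=Y'+K\bar v,\qquad w=v-u .
\end{equation}
These processes are stationary, continuously differentiable in time, and have finite moments. Put
\[
\sg=PM^>(y+\bar v),\qquad\cN=3\lambda z\bar v^2+\lambda(y+\bar v)^3,\qquad\cT=M^\le Pw+R\bar v+\Xi+\Pi\cN .
\]
Expand the cube of $PX=z+y+\bar v$, and insert $v=u+w$ in $M^\le\bar v$. Since $\cL K=-PM^>$, we obtain
\begin{equation}\label{eq:system}
\cL v=-\sg-P\cT+b,\qquad\cL u=-\sg+K\partial_t\bar v,\qquad\cL w=-P\cT+b-K\partial_t\bar v .
\end{equation}

We denote by $\fC\ge1$ a random variable, changing from line to line, all of whose moments are $\les1$, uniformly in $F$ and $\beta$.

\begin{lem}\label{lem:pointwise}
For $\eps\in(0,1/8]$ and finite $p\ge1$,
\begin{align}
\|u\|_{1-\eps}+\|\sg\|_{-1-\eps}&\le\fC(1+\|\bar v\|),\label{eq:u}\\
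\|\cN\|_{H^{-3/4}}&\le\fC\big(1+\|\bar v\|^3_{L^4}+\|\bar v\|_{L^4}\|\bar v\|_{H^{1/2+\eps}}\big),\label{eq:N}\\
\|\partial_tv\|_{-3/2}+\|\cL w\|_{-1+\alpha}&\le\fC\big(1+\beta+\|\bar v\|+\|w\|_{1+\eps}+\|\cN\|_{H^{-3/4}}\big),\label{eq:Lw}\\
E\big[\|w\|^p_{1+\alpha/2}\big]&\les E\big[\|\cL w\|^p_{-1+\alpha}\big].\label{eq:schauder}
\end{align}
\end{lem}

\begin{proof}
Proposition \ref{prop:Z} gives \eqref{eq:u}. Lemma \ref{lem:prod}(iii) and $H^{3/4}\subset L^4$ give \eqref{eq:N}. By Proposition \ref{prop:Z} and \eqref{eq:u}, the right-hand side of \eqref{eq:Lw} bounds $\|v\|_{7/8}$ and $\|\cT\|_{-7/8}$. By \eqref{eq:system} it then bounds $\|\partial_tv\|_{-3/2}$, hence $\|K\partial_t\bar v\|_{-7/8}$, and hence $\|\cL w\|_{-1+\alpha}$. Finally $w=\cI\cL w$ by stationarity, and $\|e^{-\tau A}\|_{-1+\alpha\to1+\alpha/2}\les\tau^{-1+\alpha/4}e^{-m_0^2\tau/2}$ is integrable.
\end{proof}

\begin{prop}\label{prop:energy}
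We have $E\big[\|w\|_1^2+\|\bar v\|^4_{L^4}\big]\les1+\beta^2$.
\end{prop}

\begin{proof}
Let $\eps=\alpha/8$ and
\[
\fe=1+\beta^2+\|w\|_1^2+\|\bar v\|_{L^4}^4+\|w\|_{1+\alpha/2},\qquad\cE=E[\fe]<\infty .
\]
H\"older's inequality gives $E[\fC\fe^r]\les\cE^r$ for $0\le r<1$. By \eqref{eq:u}, $\|u\|_{1-\eps}$, $\|\sg\|_{-1-\eps}$ and $\|Pw\|$ are at most $\fC\fe^{1/4}$. Interpolating the norms of $Pw$ and of $w$, we find
\[
\|\bar v\|_s\le\fC\fe^{(1+s)/4}\quad(0\le s\le7/8),\qquad\|w\|_{1+\eps}\le\|w\|_1^{3/4}\|w\|_{1+\alpha/2}^{1/4}\le\fe^{5/8}.
\]
Lemma \ref{lem:pointwise} therefore gives
\begin{equation}\label{eq:34}
\|\partial_tv\|_{-3/2}\le\fC\fe^{3/4},\qquad E\big[\|w\|_{1+\alpha/2}\big]\les\cE^{3/4}.
\end{equation}

By stationarity $E\la v,\partial_tv\ra=E\la u,\partial_tu\ra=0$. Test the first equation of \eqref{eq:system} with $v$ and the second with $u$, and subtract:
\begin{equation}\label{eq:identity}
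E\big[\|w\|_1^2+\la\bar v,\cT\ra\big]=E\big[\la v,b\ra-\la w,2Au+\sg\ra-\la Y',K\partial_t\bar v\ra-\la K\bar v,K\partial_t\bar v\ra\big].
\end{equation}
The first three terms on the right are bounded in absolute value by $\beta\fC\fe^{1/2}$, $\fC\fe^{7/8}$ and $\fC\fe^{3/4}$. On the left, Proposition \ref{prop:Z} and Lemma \ref{lem:prod}(iii) give
\begin{gather*}
|\la\bar v,M^\le Pw\ra|\le\fC\fe^{7/8},\qquad|\la\bar v,R\bar v+\Xi\ra|\le\fC\fe^{15/16},\\
|\la z,\bar v^3\ra|\le\fC\|\bar v\|^2_{L^4}\|\bar v\|_{5/8}\le\fC\fe^{29/32},\qquad|\la\bar v,(y+\bar v)^3-\bar v^3\ra|\le\fC\fe^{3/4}.
\end{gather*}
Hence $\la\bar v,\cT\ra\ge\lambda\|\bar v\|^4_{L^4}-\fC\fe^{15/16}$.

For the last term in \eqref{eq:identity} the direct bound $\fC\fe$ is not enough, and we use stationarity again. Fix $j$ and let $B=K^*Q_jK$, which equals $Q_{\le j}BQ_{\le j}$. From $\partial_tK=-AK-PM^>$ and \eqref{eq:basic} we get $\|B\|\prec4^{-j}$ and $\|\dot B\|\prec1$, where $\dot B=\partial_tB$. For any $h>0$,
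\begin{align*}
-2E\la\bar v,B\partial_t\bar v\ra&=E\la\bar v,\dot B\bar v\ra=\frac1h\int_0^hE\la\bar v_s,\dot B_s\bar v_s\ra\,ds\\
&=\frac1hE\la\bar v_0,(B_h-B_0)\bar v_0\ra+\frac1h\int_0^hE\la Q_{\le j}(\bar v_s-\bar v_0),\dot B_s(\bar v_s+\bar v_0)\ra\,ds .
\end{align*}
Take $h=2^{-7j/4}$. In absolute value the first term is $\prec2^{-j/4}\cE^{1/2}$. For $s\le h$, the variable $\|Q_{\le j}(\bar v_s-\bar v_0)\|$ has $L^1(\Omega)$-norm $\les h2^{3j/2}\cE=2^{-j/4}\cE$ by \eqref{eq:34}, and $L^4(\Omega)$-norm $\les\cE^{1/4}$. Its $L^2(\Omega)$-norm is therefore $\les2^{-j/12}\cE^{1/2}$, and the second term is $\prec2^{-j/12}\cE^{3/4}$. Summing over $j$ gives $|E\la K\bar v,K\partial_t\bar v\ra|\les\cE^{3/4}$.

Together with \eqref{eq:34} and \eqref{eq:identity}, this yields $\cE\les1+\beta^2+\beta\cE^{1/2}+\cE^{15/16}$, which proves the assertion.
\end{proof}

\begin{prop}\label{prop:tail}
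For $\alpha\in(0,1/8]$ let $F_0(\phi)=\|\phi\|_{\cC^{-1/2-\alpha}}+\|P\phi\|_{\cC^{-1/2-\alpha}}$. Then $\log\int e^{rF_0}d\mu\les1+r^2$ for all $r\ge0$.
\end{prop}

\begin{proof}
Since $H^{1-\alpha}\subset\cC^{-1/2-\alpha}$, the function $F_0$ has Lipschitz constant $\les1$ for $\|\cdot\|_{1-\alpha}$. Mollification on $V$ gives a smooth $F_1$ with the same Lipschitz constant and $|F_1-F_0|\le1$. Apply Proposition \ref{prop:energy} to $F=rF_1$. By \eqref{eq:ansatz}, \eqref{eq:u}, Proposition \ref{prop:Z} and the embedding $L^q\subset\cC^{-3/q}$,
\[
\frac d{dr}\log\int e^{rF_1}d\mu=\int F_1\,d\mu^{rF_1}\les1+E\big[\|v\|_{1-\alpha}\big]\les1+r .
\]
Integrate in $r$.
\end{proof}

From now on $F=0$.

\begin{prop}\label{prop:moments}
For $\eps>0$, all moments of $\|w\|_{17/16}$, $\|v\|_{1-\eps}$, $\|\partial_tv\|_{-3/2}$ and $\|\cL w\|_{-7/8}$ are $\les1$.
\end{prop}

\begin{proof}
We may assume $\eps\le1/200$. By Propositions \ref{prop:tail} and \ref{prop:Z},
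\[
\|v\|_{\cC^{-1/2-\eps}}+\|\bar v\|_{\cC^{-1/2-\eps}}\le\fC .
\]
So $\|v\|_{-1}\le\fC$ by \eqref{eq:interp}, and then $\|w\|_{-1}\le\fC$ by \eqref{eq:ansatz}. Let $\fn=1+\|w\|_{17/16}$. Interpolation gives $\|w\|_1\le\fC\fn^{32/33}$ and $\|w\|_{1+\eps}\le\fC\fn^{65/66}$. From \eqref{eq:u}, $\|v\|\le\|v\|_{-1}^{1/3}\|v\|_{1/2}^{2/3}$ and Young's inequality, we get $\|v\|_{1-\eps}\le\fC\fn^{32/33}$.

Let $\vartheta=65/192$, which is slightly larger than $1/3$. Interpolating between $L^\infty$ and $L^2$,
\[
\|\Delta_j\bar v\|_{L^{2/\vartheta}}\les2^{j(\eps-1/128)}\|\bar v\|^{1-\vartheta}_{\cC^{-1/2-\eps}}\|\bar v\|^\vartheta_{H^{1-\eps}} .
\]
Hence $\|\bar v\|_{L^4}\le\fC\|v\|^\vartheta_{1-\eps}$. Interpolating between $H^{-1/2-2\eps}$ and $H^{1-\eps}$ gives $\|\bar v\|_{H^{1/2+\eps}}\le\fC\|v\|_{1-\eps}^{2\vartheta}$. Since $3\vartheta\cdot\frac{32}{33}=\frac{65}{66}$, Lemma \ref{lem:pointwise} with $\alpha=1/8$ gives
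\[
\|\partial_tv\|_{-3/2}+\|\cL w\|_{-7/8}\le\fC\fn^{65/66},\qquad E[\fn^p]\les E[\fn^p]^{65/66}.
\]
As $E[\fn^p]$ is finite, all the assertions follow.
\end{proof}

We arrive at the first main result.

\begin{thm}\label{thm:tight}
Let $\lambda,m_0,\eps,\gamma>0$. There is $c>0$ such that, for every scheme and every finite part with $\|\Gamma\|_*\le\gamma$, the measure \eqref{eq:mu} satisfies
\begin{equation}\label{eq:gauss}
\int\exp\big(c\|\phi\|^2_{\cC^{-1/2-\eps}}\big)\mu(d\phi)\le2 .
\end{equation}
The laws of all the corresponding stationary solutions of \eqref{eq:SDE} form a tight family on $C(\R;\cC^{-1/2-\eps})$. For all finite $p,T\ge1$, the moment $E[\sup_{|t|\le T}\|X_t\|^p_{\cC^{-1/2-\eps}}]$ is bounded on this family. Every limit point is a continuous stationary process, whose marginal is the limit of the corresponding measures and satisfies \eqref{eq:gauss}.
\end{thm}

\begin{proof}
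Proposition \ref{prop:tail} and Chebyshev's inequality give \eqref{eq:gauss}. For $|t-s|\le1$ we claim that
\[
E\big[\|X_t-X_s\|^p_{H^{-2}}\big]\les|t-s|^{p/5}.
\]
For $Z$ this follows from $E[\la Z_t-Z_s,f\ra^2]\le2|t-s|\|f\|^2$, and for $Y$ from Lemma \ref{lem:basic}. For $v$ it follows from Proposition \ref{prop:moments} and $\|f\|\le\|f\|_{-3/2}^{1/4}\|f\|_{1/2}^{3/4}$. Now use $H^{-2}\subset\cC^{-7/2}$ and interpolate with the moments in $\cC^{-1/2-\eps/4}$. This gives
\[
E\big[\|X_t-X_s\|^p_{\cC^{-1/2-\eps/2}}\big]\les|t-s|^{\delta p}
\]
with $\delta>0$ independent of $p$. Kolmogorov's criterion and the compact embedding $\cC^{-1/2-\eps/2}\subset\cC^{-1/2-\eps}$ give tightness and the moment bounds. Stationarity and \eqref{eq:gauss} pass to weak limits.
\end{proof}

\section{Identification of the limit measure and flow}\label{sec:limit}

We first fix what is meant by the dynamical $\Phi^4_3$-model. In the mollified noise setting $\Sigma_N$ is a Fourier multiplier. Let $c_N=E[z(x)^2]$ and $\sigma_N=\widehat\Sigma_N(0)=9\lambda^2E[\cZ^{(2)}(x)\,\cI\cZ^{(2)}(x)]$, and consider
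\begin{equation}\label{eq:moll}
dX=\big[(\triangle-m_0^2)X-\lambda(X^3-3c_NX)-\sigma_NX\big]dt+\sqrt2\,P'_N\,dW .
\end{equation}

\begin{thm}[Known results]\label{thm:known}
Fix $\theta>1/2$ sufficiently close to $1/2$.
\begin{enumerate}
\item \textup{\cite{Ha,CC,MW}} There is a global flow $\Phi_{s,t}$ on $\cC^{-\theta}$, measurable with respect to the noise on $[s,t]$, with the following property. If $\phi_N\to\phi$ in $\cC^{-\theta}$, then the solution of \eqref{eq:moll} with value $\phi_N$ at time $s$ converges at time $t$ to $\Phi_{s,t}(\phi)$ in probability.
\item \textup{\cite{HM,HSc}} The associated Markov semigroup is strong Feller. It has a unique invariant probability measure $\mu_\infty$, and $\mu_\infty$ has full support.
\item \textup{\cite[Theorem 1.1, Corollary 1.2]{GT}} There is a stationary process $X^\infty$, measurable with respect to $W$ and with marginal $\mu_\infty$, such that $\sup_\phi\|\Phi_{s,t}(\phi)-X_t^\infty\|_{\cC^{-\theta}}\to0$ in probability as $s\to-\infty$.
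\end{enumerate}
\end{thm}

The normalizations in these papers differ from ours by scaling, which changes the size of the torus, and by a finite shift of the mass. By (ii), the law of $\Phi_{s,t}(\phi)$ is absolutely continuous with respect to $\mu_\infty$ for $s<t$. Indeed, the probability that it gives to a $\mu_\infty$-null set is continuous in $\phi$ and vanishes $\mu_\infty$-almost everywhere.

The finite part in \eqref{eq:moll} is $\Gamma_N=\sigma_N-\Sigma_N$. By Proposition \ref{prop:A2} it is bounded and converges weakly to $\Gamma_\infty$. Let now $Z,Y,Y',M,K,R,\Xi$ denote the limits in Proposition \ref{prop:conv} for $\Gamma=\Gamma_\infty$, in jointly measurable versions, and let $A=A_\infty$, $P=1$.

The processes $K$ and $Y'$ are time integrals. By H\"older's inequality in time, taking the supremum over a bounded time interval costs only a factor $4^{j/p}$ in the $L^p(\Omega)$-bounds on their $j$-th blocks. So they are continuous in time, and are locally uniform limits in probability of their mollified versions, in the norms of Proposition \ref{prop:Z}.

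For $\eps\in(0,1/8]$, $K_t$ is compact on $H^{1-\eps}$. Since $Q_jK=Q_jKQ_{\le j-1}$, the operator $1-K_t$ is injective. It is therefore invertible on $H^{1-\eps}$, with inverse continuous in $t$. We can thus write \eqref{eq:ansatz} and \eqref{eq:system} as a closed equation for $w$:
\begin{equation}\label{eq:closed}
\cL w=\cG(w):=-\cT+K(Av+\sg+\cT),\qquad v=(1-K)^{-1}(w+Y').
\end{equation}

\begin{lem}\label{lem:ident}
Let $w_0$ be an $H^{17/16}$-valued random variable which, jointly with the noise before time $0$, is independent of the noise after time $0$. Then \eqref{eq:closed} has a unique maximal mild solution in $C([0,\tau_*);H^{17/16})$, with $\tau_*>0$. For each $t>0$, the process $X=Z+Y+v$ satisfies $X_t=\Phi_{0,t}(X_0)$ almost surely on $\{t<\tau_*\}$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:Z} and Lemma \ref{lem:prod}(iii), $\cG$ is a cubic polynomial map from $H^{17/16}$ to $H^{-7/8}$. Almost surely, the norms of its coefficients are locally in $L^p$ in time for all finite $p$. The norm of $e^{-\tau A}$ from $H^{-7/8}$ to $H^{17/16}$ is $\les\tau^{-31/32}$. So for $p>32$ the contraction principle gives a unique maximal solution. On compact subintervals of $[0,\tau_*)$ it depends continuously on the coefficients in $L^p$.

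Let $\cG^N$ be the same map in the mollified noise setting. By Proposition \ref{prop:conv} and the preceding discussion, its coefficients converge to those of $\cG$ in this sense, almost surely along a subsequence. Hence the solutions $w^N$ with initial value $w_0$ converge to $w$. Also $v^N\to v$ in $H^{1-\eps}$, locally uniformly on $[0,\tau_*)$.

We check that $X^N=Z^N+Y^N+v^N$ solves \eqref{eq:moll}, and drop $N$ for this purpose. By induction on $j$, each $Q_jv$ is absolutely continuous in time. From $v=Y'+Kv+w$ and \eqref{eq:closed}, the defect $d=\cL v+\sg+\cT$ satisfies $d=Kd$ block by block. So $d=0$, by induction again. This is the first equation of \eqref{eq:system}, which is \eqref{eq:moll} rewritten.

Finally, $X_0^N\to X_0$ in $\cC^{-\theta}$ in probability, and these variables are independent of the noise after time $0$. Theorem \ref{thm:known}(i) concludes the proof.
\end{proof}

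\begin{prop}\label{prop:suff}
Consider schemes with $G_N\to G_\infty$ weakly, and bounded finite parts with $\Gamma_N\to\Gamma_\infty$ weakly. Let $X^N$ be stationary solutions driven by $W$. Then $X^N\to X^\infty$ in $L^p(\Omega;C([-T,T];\cC^{-1/2-\eps}))$ for all finite $p,T\ge1$ and all $\eps>0$. Moreover $X^\infty=Z+Y+v$ comes from a global solution of \eqref{eq:closed}.
\end{prop}

\begin{proof}
By Theorem \ref{thm:tight}, every subsequence of $(X^N,W)$ has a further subsequence converging in law. Use Skorokhod's theorem to realize it as an almost surely convergent sequence $(X^N,W^N)\to(X,W)$. The past of $(X,dW)$ is independent of the future noise, because this property passes to the limit.

All $W^N$ have the same law. By Lusin's theorem, $\Psi(W^N)\to\Psi(W)$ in probability for every Borel map $\Psi$ into a separable metric space. Hence the convergences of Proposition \ref{prop:conv} hold on the new probability space too.

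Define $v=X-Z-Y$ and $w=v-Y'-Kv$. By Proposition \ref{prop:conv}, each block of $v^N$ and $w^N$ converges in $H^1$ to the corresponding block of $v$ and $w$, and the same holds after applying $P_N$. By Proposition \ref{prop:moments} and Fatou's lemma, $w_t\in H^{17/16}$ and $v_t\in H^{1-\eps}$, with bounded moments. Also $P_Nv^N\to v$ in $L^p(\Omega\times[-T,T];H^{7/8})$.

We pass to the limit in each block of \eqref{eq:system}, integrated in time. The term $\cN$ converges in $H^{-3/4}$ by Lemma \ref{lem:prod}(iii) and Proposition \ref{prop:conv}(i). The series $\sum_iQ_jM^\le Q_iPw$ and $\sum_iQ_jRQ_i\bar v$ converge uniformly in $N$, by Lemmas \ref{lem:basic} and \ref{lem:RXi} and Proposition \ref{prop:moments}. All other terms involve finitely many blocks. So $w$ is a mild solution of \eqref{eq:closed}, and $\cG(w)$ is locally in $L^p(\R;H^{-7/8})$ for every finite $p$. In particular $w$ is continuous in $H^{17/16}$.

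Lemma \ref{lem:ident}, applied with initial time $s$, gives $X_t=\Phi_{s,t}(X_s)$ for all $s<t$. Letting $s\to-\infty$, we get $X=X^\infty$ from Theorem \ref{thm:known}(iii). By the Lusin argument, $X^N-X^\infty(W^N)\to0$ in probability. This is a statement about the laws of $(X^N,W)$. It therefore holds on the original space, and along the whole sequence. The moment bounds of Theorem \ref{thm:tight} give convergence in $L^p$.
\end{proof}

Next we determine the limits for other finite parts. For a finite part $B$, put
\[
q_B^m(\phi)=\tfrac12\la BQ^\infty_{\le m}\phi,Q^\infty_{\le m}\phi\ra-\tfrac12E\la BQ^\infty_{\le m}Z,Q^\infty_{\le m}Z\ra .
\]

\begin{prop}\label{prop:other}
The functions $q_B^m$ converge to a limit $q_B$, in $L^2(\mu_\infty)$ and $\mu_\infty$-almost everywhere. If $G_N\to G_\infty$ weakly, and $\Gamma_N$ is bounded and converges weakly to $\Gamma_\infty+B$, then $\mu_N$ converges weakly on $\cC^{-1/2-\eps}$ to the probability measure proportional to $e^{-q_B}\mu_\infty$.
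\end{prop}

\begin{proof}
Consider first an arbitrary scheme, with the notation of Sections \ref{sec:OU} and \ref{sec:tight}. Constants may now also depend on a bound for $\|B\|_*$. Put
\[
q_{ij}(\phi)=\tfrac12\la BQ_iP\phi,Q_jP\phi\ra-\tfrac12E\la BQ_iz,Q_jz\ra,\qquad q=\sum_{i,j}q_{ij},\qquad q^m=\sum_{i,j\le m}q_{ij}.
\]
We claim that $|q_{ij}(X)|\prec2^{-(i\vee j)/4}$. Insert $PX=z+y+\bar v$. As in \eqref{eq:HS},
\begin{equation}\label{eq:Bz}
\|Q_jBQ_iz\|\prec2^{(i+j)/8+3(i\wedge j)/2-i}\le2^{j-(i\vee j)/4}.
\end{equation}
This bounds $\la BQ_iz,Q_j\bar v\ra$, because $\|Q_j\bar v\|\prec2^{-j}$ by Proposition \ref{prop:moments}. The centered $(z,z)$ term and the $(z,y)$ term have mean zero. They are bounded by \eqref{eq:poincare}, using \eqref{eq:Bz} together with
\[
\|Q_j\eta\|+\|Q_jD_hy\|\prec2^{-j},\qquad|\la BQ_i\eta,Q_jy\ra|\prec2^{-7i/8-3j/8}.
\]
The terms without $z$ are $\prec2^{-3(i+j)/8}$, and the others follow by symmetry. This proves the claim. Thus, uniformly in the scheme,
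\begin{equation}\label{eq:q}
\|q\|_{L^2(\mu)}\les1,\qquad\|q-q^m\|_{L^2(\mu)}\les2^{-m/5}.
\end{equation}

Let $q_N$ be the function $q$ of the $N$-th scheme for $B_N=\Gamma_N-\Gamma_\infty$. Let $\mu_{N,s}$ be the measure with finite part $\Gamma_\infty+sB_N$, so that $\mu_{N,s}\propto e^{-sq_N}\mu_{N,0}$ and $\mu_{N,1}=\mu_N$. By \eqref{eq:q},
\[
\Big|\frac d{ds}\log\int e^{-sq_N}d\mu_{N,0}\Big|=\Big|\int q_N\,d\mu_{N,s}\Big|\les1\qquad(0\le s\le2).
\]
So $e^{-q_N}$ is bounded in $L^2(\mu_{N,0})$. Let $\tilde X^N$ be the stationary solutions with finite part $\Gamma_\infty$. By Propositions \ref{prop:conv} and \ref{prop:suff}, $\tilde X^N_0\to X_0^\infty$ and $q_N^m(\tilde X^N_0)\to q_B^m(X^\infty_0)$ in probability. By \eqref{eq:q} and Fatou's lemma, $q_B^m$ converges in $L^2(\mu_\infty)$ at a geometric rate, hence almost everywhere. Moreover $q_N(\tilde X_0^N)\to q_B(X_0^\infty)$ in probability. Uniform integrability of $e^{-q_N}$ finishes the proof.
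\end{proof}

\begin{lem}\label{lem:nonconst}
If $q_B$ is constant $\mu_\infty$-almost everywhere, then $B=0$.
\end{lem}

\begin{proof}
Write $X=X^\infty=Z+Y+v$, with $w$ as in Proposition \ref{prop:suff}. By \eqref{eq:Bz} and the bounds on $Y$ and $v$, the sequence $BQ^\infty_{\le m}X_t$ converges in $L^2(\Omega;H^{-7/8})$. Call the limit $BX_t$. Its law does not depend on $t$.

Fix a trigonometric polynomial $g$ and let $f=(1-K_0)^{-1}g$. Solve \eqref{eq:closed} with the initial values $w_0\pm g$, up to times $\tau^\pm>0$, and put $f^\pm_t=v_t^\pm-v_t$. Then $f_t^\pm\to\pm f$ in $H^{7/8}$ as $t\downarrow0$. By Lemma \ref{lem:ident},
\[
X_t+f_t^\pm=\Phi_{0,t}(X_0\pm f)\quad\text{on }\{t<\tau^\pm\}.
\]
The law of the right-hand side is absolutely continuous with respect to $\mu_\infty$. Hence $q_B^m(X_t+f_t^\pm)-q_B^m(X_t)\to0$ almost surely on this event. That is,
\[
\la BX_t,f_t^\pm\ra+\tfrac12\la Bf_t^\pm,f_t^\pm\ra=0 .
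\]
Add the two identities and let $t\downarrow0$. Since $\la BX_t,f_t^++f_t^-\ra\to0$ in probability, $\la Bf,f\ra=0$ almost surely. As $g$ runs through a countable dense subset of $H^{7/8}$, so does $f$. Thus $B=0$.
\end{proof}

We can now state the second main result.

\begin{thm}\label{thm:main}
Let $\lambda,m_0,\eps>0$. Consider any sequence of schemes with $G_N\to G_\infty$ weakly, and finite parts with $\sup_N\|\Gamma_N\|_*<\infty$. Let $\mu_N$ be the measures \eqref{eq:mu}, and let $X^N$ be stationary solutions of \eqref{eq:SDE} driven by the same noise $W$. The following are equivalent.
\begin{enumerate}
\item $\Gamma_N\to\Gamma_\infty$ weakly.
\item $E\big[\sup_{|t|\le T}\|X_t^N-X_t^\infty\|^p_{\cC^{-1/2-\eps}}\big]\to0$ for all finite $p,T\ge1$.
\item $\mu_N\to\mu_\infty$ weakly on $\cC^{-1/2-\eps}$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:suff} shows that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). Every subsequence of $\Gamma_N$ has a weak limit point $\Gamma_\infty+B$. By Proposition \ref{prop:other}, $q_B$ is constant. By Lemma \ref{lem:nonconst}, $B=0$.
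\end{proof}

A \emph{Fourier scheme} is given by an even, finitely supported function $p:\Z^3\to[0,1]$. Its space $V$ consists of the trigonometric polynomials with frequencies in the support of $p$, $A$ is the restriction of $A_\infty$, and $P$ is the multiplier $p$. For any scheme, the \emph{local counterterm} is the choice
\begin{equation}\label{eq:local}
\Sigma+\Gamma=\text{multiplication by }\ \sigma(x)=6\lambda^2\int_\Lambda G(x,x')^3dx' .
\end{equation}
For a Fourier scheme $\sigma$ is a constant.

\begin{cor}\label{cor:main}
The convergences \textup{(ii)} and \textup{(iii)} of Theorem \ref{thm:main} hold in each of the following cases.
\begin{itemize}
\item[\textup{(a)}] Galerkin schemes with $\operatorname{dist}_{H^1}(f,V_N)\to0$ for all $f\in H^1$, and $\Gamma_N=\Gamma_\infty$.
\item[\textup{(b)}] Schemes with the counterterm \eqref{eq:local}, such that $G_N\to G_\infty$ weakly and $|G_N(x,x')|\le C|x-x'|^{-1}$ with $C$ independent of $N$.
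\item[\textup{(c)}] Fourier schemes with the counterterm \eqref{eq:local}, such that $p_N\to1$ pointwise and, for some $C,\delta>0$,
\begin{equation}\label{eq:BV}
\sum_{|l|\le r}|p_N(l+k)-p_N(l)|\le Cr^{3-\delta}\qquad\text{for all }N,\ r\ge1\text{ and }|k|=1 .
\end{equation}
\end{itemize}
On the other hand, there is an increasing sequence of finite symmetric sets with union $\Z^3$ with the following property. For the Fourier schemes of their indicator functions, with $\Sigma_N+\Gamma_N=\sigma_N+\gamma_N$ and any bounded real sequence $\gamma_N$, no subsequence of $\mu_N$ converges to $\mu_\infty$.
\end{cor}

\begin{proof}
In case (a), $G_Nf$ is the $H^1$-orthogonal projection of $G_\infty f$ onto $V_N$, so $G_N\to G_\infty$ weakly. For Fourier schemes the same follows from $p_N\to1$. Now apply Theorem \ref{thm:main} together with Propositions \ref{prop:A1}, \ref{prop:A2} and \ref{prop:A3}.
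\end{proof}

\begin{rem}
Condition \eqref{eq:BV} holds with $\delta=1$ if $p_N$ has uniformly bounded variation on the lines parallel to the axes. This covers indicator functions of balls, of all symmetric convex sets and of hyperbolic crosses, and the product cut-off of \cite{AK}.

The equation of \cite{AK} has noise $dW$ in place of $\sqrt2\,dW$. Multiplying the field by $\sqrt2$ and halving the coupling constant turns its interacting modes into \eqref{eq:SDE} with the counterterm \eqref{eq:local}. The other modes retained there are free and tend to zero. So the whole sequence of stationary processes in \cite{AK} converges, with integrability index $\infty$ and with all moments.
\end{rem}

\begin{rem}
Case \textup{(a)} includes conforming finite elements without any regularity of the meshes beyond the approximation property, and any exhaustion of a wavelet basis of $H^1$. Position-dependent counterterms for finite elements were proposed in the physics literature; see \cite{Br}.

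Theorem \ref{thm:tight} needs no consistency at all. It applies to subspaces of $H_0^1(D)$ for any open $D\subset\Lambda$, and to forms $\int(\nabla f\cdot a\nabla f+m_0^2f^2)dx$ with a bounded measurable symmetric matrix $a\ge1$. We do not identify the limit points in those cases. We also give no rate of convergence, and our constants depend on the volume.
\end{rem}

\appendix
\section{Appendix}

\subsection{The local counterterm under a pointwise bound}

\begin{prop}\label{prop:A1}
In case \textup{(b)} of Corollary \ref{cor:main}, $\Gamma_N$ is bounded and converges weakly to $\Gamma_\infty$.
\end{prop}

\begin{proof}
By the symmetry of $G_N$, the form of $\Gamma_N=\sigma_N-\Sigma_N$ is \eqref{eq:Gammainf} with $G_N$ in place of $G_\infty$. It is bounded, as is $\Gamma_\infty$, because
\[
\iint|x-x'|^{-3}|f(x)-f(x')|^2dx\,dx'\les\|f\|^2_{H^{1/8}} .
\]
By the proof of Proposition \ref{prop:conv}, $A_\infty^{1/2}G_NA_\infty^{1/2}\to1$ strongly. Since $G_\infty^{1/2}$ is in the fourth Schatten class, $G_N\to G_\infty$ in Hilbert--Schmidt norm. So the kernels converge in measure. For smooth $f,g$, dominated convergence applies.
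\end{proof}

\subsection{The scalar counterterm for Fourier cut-offs}

\begin{prop}\label{prop:A2}
In case \textup{(c)} of Corollary \ref{cor:main}, and in the mollified noise setting, $\Gamma_N=\widehat\Sigma_N(0)-\Sigma_N$ is bounded and converges weakly to $\Gamma_\infty$.
\end{prop}

\begin{proof}
Let $a(l)=m_0^2+|l|^2$. Put $c=d=p_N^2$ for a Fourier scheme, and $c=\rho(\cdot/N)^2$, $d=1$ for mollified noise. By \eqref{eq:Sigmak}, with $l=l_1+l_2$, the symbol of $\Sigma_N$ is
\[
\widehat\Sigma_N(k)=\frac{18\lambda^2}{(2\pi)^6}\sum_{l_1,l_2}\frac{c(l_1)c(l_2)\,d(l-k)}{a(l_1)a(l_2)\,\big(a(l_1)+a(l_2)+a(l-k)\big)} .
\]
Split $\widehat\Sigma_N(0)-\widehat\Sigma_N(k)$ into the change of the last denominator, with $d(l)$ kept fixed, and the change of $d$.

In the first part, the terms with $1+|l_1|+|l_2|\asymp2^j$ contribute $\les\min\{1,|k|2^{-j}\}$. So this part is $\les\log(2+|k|)$. By dominated convergence it has a limit, which is the same for all sequences with $c,d\to1$ pointwise.

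Since $\sum_{l_1+l_2=l}a(l_1)^{-1}a(l_2)^{-1}\les\la l\ra^{-1}$, the second part is
\begin{equation}\label{eq:II}
\les\sum_l\la l\ra^{-3}|d(l)-d(l-k)| .
\end{equation}
We may assume $\delta\le1$. Write $k$ as a sum of unit steps and use \eqref{eq:BV}. The terms with $\la l\ra\asymp2^j$ then contribute at most a constant times $\min\{1,|k|2^{-\delta j}\}$. So \eqref{eq:II} is $O(\log(2+|k|))$ uniformly in $N$, and tends to zero for fixed $k$.

Thus $\Gamma_N$ is bounded, and its weak limit does not depend on the sequence. For $p_N=\rho(\cdot/N)$, $G_N$ is the convolution of $G_\infty$ with a periodized, rescaled Schwartz function, and so $|G_N(x,x')|\le C|x-x'|^{-1}$. Proposition \ref{prop:A1} identifies the limit as $\Gamma_\infty$.
\end{proof}

\subsection{A cut-off for which the scalar counterterm fails}

Let $k_*=(1,0,0)$. For an integer $\kappa\ge2$ put
\[
D_N=\{l\in\Z^3:|l|\le N\},\qquad D_N'=\{l\in\Z^3:N<|l|\le\kappa N,\ l\cdot k_*\text{ odd}\}.
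\]
The sets $D_N\cup D_N'$ increase to $\Z^3$ as $N$ runs through the powers of $\kappa$.

\begin{prop}\label{prop:A3}
Let $p_N$ be the indicator function of $D_N\cup D_N'$, and let $\gamma_N$ be bounded. Then $\Gamma_N=\sigma_N+\gamma_N-\Sigma_N$ is bounded. If $\kappa$ exceeds a constant depending only on $m_0$, no subsequence of $\Gamma_N$ converges weakly to $\Gamma_\infty$.
\end{prop}

\begin{proof}
Compared with the ball $D_N$, the sum \eqref{eq:II} grows by at most
\[
\sum_{l\in D_N'}\big(\la l\ra^{-3}+\la l+k\ra^{-3}\big)\les\log\kappa+\log(2+|k|).
\]
So $\Gamma_N$ is bounded. Let $\Sigma_N^\circ$ be the operator \eqref{eq:Sigma} for the ball. We compare it with $\Sigma_N$ through
\[
\widehat\Sigma_N(k)=\frac{6\lambda^2}{(2\pi)^6}\sum_{l_1+l_2+l_3=k}\ \prod_{r=1}^3\frac{p_N(l_r)}{a(l_r)} .
\]
Below, $c$ and $C$ are positive and depend only on $m_0$.

Three elements of $D_N'$ never sum to zero, by parity. So every additional triple for $k=0$ has one element in $D_N$ and one outside $D_N$. Hence
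\[
\widehat\Sigma_N(0)-\widehat\Sigma_N^\circ(0)\le C\lambda^2\sum_{|l_1|\le N}\frac1{a(l_1)}\sum_{|l_2|>N}\frac1{a(l_2)a(l_1+l_2)}\le C\lambda^2 ,
\]
since the inner sum is $O(1/N)$.

For $k=k_*$ there is no such obstruction: if $l_1,l_2$ have odd first coordinates, so has $k_*-l_1-l_2$. For large $N$ and each dyadic $r\in[N,\kappa N/2]$, there are at least $cr^6$ triples in $D_N'\cap\{r<|l|\le2r\}$ with sum $k_*$. Therefore $\widehat\Sigma_N(k_*)-\widehat\Sigma_N^\circ(k_*)\ge\lambda^2(c\log\kappa-C)$.

Apply Proposition \ref{prop:A2} to the balls. It follows that
\[
\limsup_{N\to\infty}\big[\widehat\Gamma_N(k_*)-\widehat\Gamma_N(0)\big]\le\widehat\Gamma_\infty(k_*)-\widehat\Gamma_\infty(0)+\lambda^2(2C-c\log\kappa).
\]
The last term is negative for large $\kappa$.
\end{proof}

\end{document}
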